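# The contact big fibre theorem without products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djordjević, Uljarević and Zhang proved that if a closed contact manifold has a weakly⁺ monotone strong filling whose unit in symplectic homology is not eternal, then every contact involutive map on it has a non-displaceable fibre. Their proof passes through a pair-of-pants product, spectral invariants, a quasi-state and a quasi-measure. We prove a stronger statement using continuation maps alone.

## 1. Introduction

Let $M$ be a closed contact manifold with contact form $\alpha$ and Reeb field $R$. We use the signs of [DUZ]: a contact Hamiltonian $h_t$ generates the contact vector field $X_{h_t}$ with $\alpha(X_{h_t})=-h_t$. Its time-one map is written $\varphi_h$. For a constant $a$, the map $\varphi_a$ is the Reeb flow at time $-a$.

A smooth map $F=(F_1,\dots,F_N):M\to\mathbb R^N$ is *$\alpha$-involutive* if $dF(R)=0$ and $dF(X_{F_i})=0$ for all $i$. It is *contact involutive* if this holds for some contact form.

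Let $(W^{2n},\omega)$ be a strong filling of $M$ which is *weakly⁺ monotone*. This means that on $\pi_2(W)$ we have $\omega=0$, or $c_1=0$, or $\omega=sc_1$ with $s>0$, or that the minimal Chern number is at least $n-1$. Symplectic homology $SH(W)$ is the direct limit of the Floer homologies $HF(a)$ of Hamiltonians of constant slope $a$. Coefficients are in a field, which is a Novikov field if $W$ is not exact. Following [C], a class is *eternal* if it lies in the image of $HF(a)$ for every admissible $a\in\mathbb R$.

**Theorem 1** ([DUZ, Theorems 1.4 and 1.1]). *If the unit of $SH(W)$ is not eternal, then every contact involutive map on $M$ has a fibre that no contact isotopy displaces. In particular, this holds if $W$ is a Liouville domain with $SH(W)\ne0$.*

### Previous proofs

The symplectic prototype is due to Entov and Polterovich [EP]. Sun, Uljarević and Varolgunes [SUV] proved the Liouville case using the Mayer–Vietoris property of symplectic cohomology with supports.

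The proof of Theorem 1 in [DUZ], which extends [UZ2], starts from the contact Hamiltonian Floer homology of [MU]. It then constructs:

- a pair-of-pants product (§11);
- spectral invariants with a triangle inequality (§6);
- conjugation isomorphisms and a partial quasi-state (§7);
- a Poisson bracket inequality (§8);
- a quasi-measure (§9).

Under other hypotheses, contact big fibre theorems have been derived from quasimorphisms [BZ, Z] and from spectral selectors satisfying a triangle inequality [A, Z]. Arlove [A] treats strongly orderable manifolds and leaves open whether that covers Theorem 1.

### What is new

All these proofs estimate each displaceable piece separately and then combine the estimates by a local-to-global principle. We show that no such principle is needed. We lower a single Hamiltonian over one piece at a time, inserting the displacing isotopy before each step and removing it afterwards. The cost of a step does not depend on how far we lower. None of the five constructions above is used.

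The argument gives more than Theorem 1. A *discriminant point* of a contactomorphism $\psi$ is a fixed point $x$ with $(\psi^*\alpha)_x=\alpha_x$. For an $\alpha$-involutive map $F$, put
$$\mathcal A=\{f\circ F: f\in C^\infty(\mathbb R^N)\},$$
and for $\psi\in\mathrm{Cont}_0(M)$ define the compact set
$$Z(\psi)=\overline{\{F(x): x\text{ is a discriminant point of }\varphi_k\psi\text{ for some }k\in\mathcal A\}}.$$
Changing the sign of $\alpha$ does not affect involutivity, so we assume that $\alpha$ has the coorientation given by $W$.

**Theorem 2.** *If some class in $SH(W)$ is not eternal, then the sets $Z(\psi)$, $\psi\in\mathrm{Cont}_0(M)$, have a common point.*

This implies Theorem 1 with an intersection point of conformal factor $1$, a refinement obtained in [SUV, Theorem 1.9] under a different hypothesis. For constant $F$ it says that every $\psi$ has a translated point, which is [DUZ, Theorem 1.8].

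Sections 2 and 3 contain the whole proof. The two lemmas of Section 2 are known, and we prove them in full. Section 4 gives a short proof of the one estimate behind the published foundation [MU], so that only classical Floer theory need be taken on trust. Section 5 is an addendum on spectral invariants. No result of [DUZ] is used.

## 2. Two lemmas

Outside a compact set, the completion $\widehat W$ is $(M\times[r_0,\infty),d(r\alpha))$. A Hamiltonian $H:S^1\times\widehat W\to\mathbb R$ has *slope* $h:S^1\times M\to\mathbb R$ if $H=rh$ for large $r$. Our convention is $\omega(X_H,\cdot)=dH$.

A slope $h$ is *admissible* if $\varphi_h$ has no discriminant point. Equivalently, $rh$ has no $1$-periodic orbit in $M\times(0,\infty)$. This is an open condition because $M$ is compact.

Floer's equation is
$$\partial_su+J(\partial_tu-X_{H_{s,t}}(u))=0.\tag{1}$$
A solution running from an orbit $x_-$ of $H^-$ to an orbit $x_+$ of $H^+$ satisfies
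$$\int u^*\omega+\int_0^1\big(H^+_t(x_+)-H^-_t(x_-)\big)\,dt=\iint\big(|\partial_su|^2+(\partial_sH)(u)\big)\,ds\,dt.\tag{2}$$
The left side is the drop in action along $u$.

**Floer-theoretic input** ([MU]; for non-exact fillings see [UZ1, Remark 1.6], [C, §2], or Section 4). For admissible $h$, the Floer homology $HF(h)$ of a nondegenerate Hamiltonian of slope $h$ is defined. For admissible $h\le h'$, homotopies with nondecreasing slope define continuation maps $HF(h)\to HF(h')$. These form a directed system.

Constant slopes are cofinal, so the direct limit is $SH(W)$. Put
$$I(h)=\operatorname{im}\big(HF(h)\to SH(W)\big).$$
Then
$$h\le h'\quad\Longrightarrow\quad I(h)\subset I(h').\tag{3}$$
A class is therefore eternal exactly when it lies in every $I(h)$. Changing $\alpha$ multiplies $r$ by a positive function on $M$, which only relabels the same ordered set of Hamiltonians. So we may work with the form for which $F$ is involutive.

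**Lemma 3** (cf. [UZ1], [U1, §9]). *The subspace $I(h)$ is constant along any smooth path of admissible slopes.*

*Proof.* It suffices to show that $I(h-\varepsilon)=I(h+\varepsilon)$ for admissible $h$ and small $\varepsilon>0$. Indeed, (3) then gives $I(h')=I(h)$ for every admissible $h'$ with $|h'-h|\le\varepsilon$.

Let $H$ be nondegenerate of slope $h$. It has finitely many $1$-periodic orbits. Choose $\chi\ge0$ on $\widehat W$ which vanishes near them and equals $r$ at infinity.

For small $|\sigma|$, the Hamiltonian $H+\sigma\chi$ has the same $1$-periodic orbits as $H$. To see this, note that $|dr(X_{H+\sigma\chi})|\le\mathrm{const}\cdot r$ on the end. An orbit that reaches far enough out therefore stays where $H+\sigma\chi=r(h+\sigma)$, which is impossible because $h+\sigma$ is admissible. So all orbits lie in a fixed compact set. If orbits meeting $\operatorname{supp}\chi$ existed for a sequence $\sigma\to0$, a subsequence would converge to an orbit of $H$ meeting $\operatorname{supp}\chi$. There is no such orbit.

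Thus the complexes of $H\pm\varepsilon\chi$ have the same generators with the same actions. Compute the continuation map using $H+\sigma(s)\chi$, where $\sigma$ increases from $-\varepsilon$ to $\varepsilon$, and a generic $J$. By (2), every solution strictly lowers action, except for the stationary solutions $u(s,t)=x(t)$. These are regular and contribute the identity.

The chain map is therefore $\mathrm{id}+D$, where $D$ strictly lowers action. By Gromov compactness it lowers action by at least a fixed positive amount. The series $\sum_j(-D)^j$ is finite in the exact case and converges over the Novikov field in general. Hence the continuation map is an isomorphism. ∎

**Lemma 4** (cf. [AM]). *For any $\psi\in\mathrm{Cont}_0(M)$ and almost every $a\in\mathbb R$, the map $\varphi_a\psi$ has no discriminant point.*

*Proof.* The map $\Psi(x,a)=\varphi_a\psi(x)$ satisfies $\Psi^*\alpha=\psi^*\alpha-da$. Fix a Riemannian metric. On the open set where $\Psi(x,a)$ is within the injectivity radius of $x$, define
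$$S(x,a)=a+\alpha_x\big(\exp_x^{-1}\Psi(x,a)\big).$$
If $x$ is a discriminant point of $\varphi_a\psi$, then at $(x,a)$ we have $S=a$ and $dS=da+\Psi^*\alpha-\alpha=0$. So $a$ is a critical value of $S$, and Sard's theorem applies. ∎

## 3. The proof

For $k=f\circ F\in\mathcal A$, the field $X_k$ is pointwise a linear combination of $R$ and the $X_{F_i}$, so its flow preserves $F$. The flow also preserves $\alpha$, because $dk(R)=0$. It therefore preserves $X_{k'}$ for every $k'\in\mathcal A$. Hence all these flows commute, and $\varphi_{k+k'}=\varphi_k\varphi_{k'}$.

Fix smooth functions $\beta_0,\beta_1\ge0$ of integral $1$, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Put $B_i(t)=\int_0^t\beta_i$. For $g,h:[0,1]\times M\to\mathbb R$, define the concatenation
$$(g\bullet h)_t=\beta_0(t)\,g_{B_0(t)}+\beta_1(t)\,h_{B_1(t)}.$$
It is periodic in $t$, monotone in $g$ and $h$, and has time-one map $\varphi_h\varphi_g$.

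For $k,k'\in\mathcal A$, every slope on the straight segment from $k\bullet k'$ to $k+k'$ has time-one map $\varphi_{k+k'}$. If $k+k'$ is admissible, Lemma 3 therefore gives
$$I(k\bullet k')=I(k+k').\tag{4}$$

**Proof of Theorem 2.** Suppose the compact sets $Z(\psi)$ have no common point. Then finitely many of them, $Z(\psi_1),\dots,Z(\psi_m)$, have none. Write $\psi_j=\varphi_{g_j}$ and choose a constant $C$ with $|g_j|\le C$ for all $j$. Take a partition of unity $f_1,\dots,f_m$ on $\mathbb R^N$ with $f_j=0$ near $Z(\psi_j)$, and put $p_j=f_j\circ F$.

For $k\in\mathcal A$ and $\tau\in\mathbb R$, the maps $\varphi_k\psi_j$ and $\varphi_{k-\tau p_j}\psi_j$ have the same discriminant points. Indeed, if $x$ is a discriminant point of either map, then $F(x)\in Z(\psi_j)$, so $\varphi_{\pm\tau p_j}$ is the identity near $x$. (This is the familiar displacement observation; compare [EP] and [DUZ, Proposition 7.3].) By Lemma 3, whenever $g_j\bullet k$ is admissible,
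$$I(g_j\bullet k)=I\big(g_j\bullet(k-Tp_j)\big)\qquad\text{for every }T\in\mathbb R.\tag{5}$$

Let $a_0,a_1$ be any admissible constants, and set $T=a_0-a_1+2mC+1$. For $a\in(a_0,a_0+1)$ and $0\le j\le m$, put
$$k_j=a+2jC-T(p_1+\dots+p_j)\in\mathcal A.$$
Then $k_0=a>a_0$ and $k_m=a+2mC-T<a_1$.

Each of the slopes $k_j$ and $g_j\bullet(k_{j-1}+C)$ has a time-one map of the form $\varphi_a\psi$, with $\psi$ independent of $a$. By Lemma 4 we can choose $a$ so that all of them are admissible. Then, for $1\le j\le m$,
$$
\begin{aligned}
I(k_{j-1})&=I\big((-C)\bullet(k_{j-1}+C)\big)&&\text{by (4)}\\
&\subset I\big(g_j\bullet(k_{j-1}+C)\big)&&\text{by (3)}\\
&=I\big(g_j\bullet(k_j-C)\big)&&\text{by (5)}\\
&\subset I\big(C\bullet(k_j-C)\big)&&\text{by (3)}\\
&=I(k_j)&&\text{by (4).}
\end{aligned}
$$
Hence $I(a_0)\subset I(k_0)\subset I(k_m)\subset I(a_1)$. Every class lies in some $I(a_0)$, and $a_1$ was arbitrary. So every class is eternal. ∎

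**Proof of Theorem 1.** Let $z$ lie in every $Z(\psi)$. Since $\varphi_k$ preserves $F$ and $\alpha$, a discriminant point $x$ of $\varphi_k\psi$ satisfies
$$F(\psi(x))=F(x),\qquad(\psi^*\alpha)_x=\alpha_x.$$
These conditions define a compact subset of $M$, whose image under $F$ therefore contains $Z(\psi)$. So every $\psi\in\mathrm{Cont}_0(M)$ maps some point of $F^{-1}(z)$ into $F^{-1}(z)$, with conformal factor $1$.

For the Liouville case we use Ritter's nilpotence argument [R, Theorem 13.3]. For small $\varepsilon>0$, the maps $HF(-\varepsilon)\to HF(\varepsilon)\to SH(W)$ are classically identified with
$$H^*(W,\partial W)\to H^*(W)\to SH(W),$$
and the second is a unital ring homomorphism [V, CFO, R]. Since $H^0(W,\partial W)=0$, every element of $I(-\varepsilon)$ is nilpotent. If $SH(W)\ne0$, its unit is not nilpotent, so it is not eternal. ∎

**Remark.** The proof of Theorem 2 uses Floer theory only through (3) and Lemma 3. Suppose instead that $c$ is a real function of contact Hamiltonians which is monotone, continuous along smooth paths, nonzero on admissible slopes, and satisfies $c(a)=a$ for constants. Let $I(h)$ be a fixed one-point set if $c(h)>0$ and the empty set otherwise. The same proof applies. So the triangle inequality is also unnecessary for the big fibre theorems of [A].

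## 4. The estimate behind the Floer-theoretic input

The groups $HF(h)$ and their continuation maps are constructed as in the classical theory [HS, V], with one exception: the usual maximum principle fails for general slopes. Energy is still bounded by (2) when the slope is nondecreasing in $s$. What is needed is that solutions of bounded energy stay in a compact set.

In [MU] this is deduced from Aleksandrov's maximum principle. We give a direct proof, in the style of [FH] and [O].

Put $\lambda=r\alpha$. On $\{r\ge r_0\}$, fix a compatible, dilation-invariant $J$ with $dr\circ J=-\lambda$. Here $\alpha$ can be taken to be the form induced by the filling.

**Proposition 5.** *Suppose $H_{s,t}=rh_{s,t}$ on $\{r\ge r_0\}$, where $h_s$ equals an admissible slope $h^\pm$ for $\pm s\ge s_0\ge 0$. For each $E$, all solutions $u:\mathbb R\times S^1\to\widehat W$ of (1) with $\iint|\partial_su|^2\le E$ lie in one compact set.*

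*Proof.* Let $\rho=r\circ u$ on $\Omega=u^{-1}\{r>r_0\}$, and let $\rho=r_0$ elsewhere. Below, $C$ denotes various constants independent of $u$. In the metric $\omega(\cdot,J\cdot)$, a function $G$ that is homogeneous of degree one in $r$ satisfies $|dG|=|X_G|\le C\sqrt r$.

*Step 1: $\Delta\rho\ge-c^2\rho$ on $\Omega$, for a constant $c$.* Put $X=X_H$ and $K=dr(X)=r\,dh(R)$. Since $\lambda(X)=-H$, equation (1) gives
$$\partial_s\rho=\lambda(\partial_tu)+H(u),\qquad\partial_t\rho=-\lambda(\partial_su)+K(u).$$
Differentiating, and using $\partial_tu=X+J\partial_su$, we get
$$
\begin{aligned}
\Delta\rho&=|\partial_su|^2+dK(J\partial_su)+\big(\partial_sH+\partial_tK+dK(X)\big)(u)\\
&\ge|\partial_su|^2-C\sqrt\rho\,|\partial_su|-C\rho\ \ge\ -c^2\rho.
\end{aligned}
$$

*Step 2: $\int_0^1\rho(s,t)\,dt\le C$ for all $s$.* The function $q=\sqrt\rho$ is locally Lipschitz, and almost everywhere
$$|\partial_sq|\le C|\partial_su|,\qquad|\partial_tq|\le C(q+|\partial_su|).\tag{6}$$
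First let $|s|\ge s_0$. Put $\gamma=u(s,\cdot)$ and
$$\ell(s)=\int_0^1|\partial_su|\,dt=\int_0^1|\dot\gamma-X|\,dt.$$
By (6) and Gronwall's inequality, $\max_tq\le C(\min_tq+\ell)$.

Either $\min_tq=\sqrt{r_0}$, or $\gamma$ lies in $\{r>r_0\}$. In the second case, let $\Phi_t$ be the flow of $rh^\pm$ on $M\times(0,\infty)$, and measure lengths in the dilation-invariant norm $|\cdot|/\sqrt r$. The maps $\Phi_t^{-1}$, $0\le t\le1$, commute with dilations, so they are uniformly Lipschitz. By admissibility and compactness of $M$, the map $\Phi_1^{-1}$ moves every point by at least some $\delta>0$. The path $\Phi_t^{-1}\gamma(t)$ joins $\gamma(0)$ to $\Phi_1^{-1}\gamma(0)$ and has length at most $C\ell/\min_tq$. Hence $\min_tq\le C\ell/\delta$.

In both cases $\max_tq\le C(1+\ell)$. Every $s\in\mathbb R$ is within distance $s_0+1$ of some $s'$ with $|s'|\ge s_0$ and $\ell(s')\le\sqrt E$. Integrating the first inequality of (6) from $s'$ to $s$ and applying Cauchy–Schwarz gives $\int_0^1q(s,t)^2\,dt\le C(1+E)$.

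*Step 3: $\rho\le C$.* Lift $t$ to $\mathbb R$ and consider the continuous function $v(s,t,y)=\rho(s,t)e^{cy}$ on $\mathbb R^3$. Over $\Omega$ it is subharmonic by Step 1. Elsewhere it agrees with the subharmonic function $r_0e^{cy}$, which is everywhere at most $v$. So $v$ is subharmonic on $\mathbb R^3$. The mean value inequality on the unit ball about $(s,t,0)$, together with Step 2, bounds $\rho(s,t)$. ∎

## 5. Addendum: spectral invariants

Nothing in this section is used above. We record that the same tools also give the six properties of spectral invariants in [DUZ, Theorem 2.11].

Let $\tilde\varphi_h$ be the class of the isotopy of $h$ in $\widetilde{\mathrm{Cont}}_0(M)$. Isotopies and their homotopies can be reparametrized to have periodic Hamiltonians. So, by Lemma 3, $I(h)$ depends only on $\tilde\varphi_h$. It is also invariant under conjugation, because the group is connected and conjugation preserves admissibility.

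The spectral invariant of a non-eternal class $\theta$ is
$$c(h,\theta)=-\inf\{a:\theta\in I(\tilde\varphi_a\tilde\varphi_h)\},\qquad I(\tilde\varphi_a\tilde\varphi_h)=I(h\bullet a),$$
where $a$ ranges over the values for which $h\bullet a$ is admissible. It is finite by (3), (4) and Lemma 4.

*Descent* and *shift* are immediate from this formula. *Spectrality* is Lemma 3. *Monotonicity* follows from (3) and Lemma 4. *Stability* follows from shift and monotonicity: if $d$ bounds $h_t(x)-g_t(x')$ from above for all $x,x'$ on a common Reeb trajectory, then $h$ is at most the Hamiltonian of the composed isotopy $\tilde\varphi_d\tilde\varphi_g$.

For the *triangle inequality*, use the pair of pants of [AS]. Take the strips $\mathbb R\times[0,\frac12]$ and $\mathbb R\times[\frac12,1]$. Glue each to itself along $s\le0$ and to the other along $s\ge0$. The result double covers a cylinder, with one branch point. Consider (1) with Hamiltonians that vanish near $t\in\frac12\mathbb Z$, and whose slopes are nondecreasing in $s$ and admissible at the three ends.

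Steps 1 and 2 above apply unchanged away from the branch point. Step 3 applies to the sum of $\rho$ over the two sheets, since a line in $\mathbb R^3$ is removable for continuous subharmonic functions. So the usual count defines a product, in particular for the slope $g\bullet h$.

These Hamiltonians form a convex set once their ends are fixed. By the usual gluing and homotopy argument, the product therefore commutes with continuation to $A\bullet B$, for generic constants $A\ge g$ and $B\ge h$. For that slope the Hamiltonian term at infinity is $r$ times a closed $1$-form, so the product is the classical one. Hence
$$I(g)\cdot I(h)\subset I(g\bullet h)$$
whenever all three slopes are admissible.

Now let $\theta_1\in I(\tilde\varphi_a\tilde\varphi_h)$ and $\theta_2\in I(\tilde\varphi_b\tilde\varphi_g)=I(\tilde\varphi_g\tilde\varphi_b)$, with $(a,b)$ generic. Using conjugation invariance,
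$$\theta_1\theta_2\in I(\tilde\varphi_a\tilde\varphi_h\tilde\varphi_g\tilde\varphi_b)=I(\tilde\varphi_{a+b}\tilde\varphi_h\tilde\varphi_g).$$
Thus $c(h,\theta_1)+c(g,\theta_2)\le c(h\#g,\theta_1\theta_2)$, where $h\#g$ generates the composed isotopy. This is the inequality of [DUZ] without its error term, a form due to Cant [C, Theorem 4].

## References

- [A] P.-A. Arlove, *Spectral selectors on strongly orderable contact manifolds and applications*, arXiv:2509.12856.
- [AM] P. Albers, W. Merry, *Orderability, contact non-squeezing, and Rabinowitz Floer homology*, J. Symplectic Geom. 16 (2018).
- [AS] A. Abbondandolo, M. Schwarz, *Floer homology of cotangent bundles and the loop product*, Geom. Topol. 14 (2010).
- [BZ] M. S. Borman, F. Zapolsky, *Quasimorphisms on contactomorphism groups and contact rigidity*, Geom. Topol. 19 (2015).
- [C] D. Cant, *Remarks on eternal classes in symplectic cohomology*, arXiv:2410.03914.
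- [CFO] K. Cieliebak, U. Frauenfelder, A. Oancea, *Rabinowitz Floer homology and symplectic homology*, Ann. Sci. Éc. Norm. Supér. 43 (2010).
- [DUZ] D. Djordjević, I. Uljarević, J. Zhang, *Quantitative contact Hamiltonian dynamics*, arXiv:2507.13234.
- [EP] M. Entov, L. Polterovich, *Quasi-states and symplectic intersections*, Comment. Math. Helv. 81 (2006).
- [FH] A. Floer, H. Hofer, *Symplectic homology I*, Math. Z. 215 (1994).
- [HS] H. Hofer, D. Salamon, *Floer homology and Novikov rings*, in The Floer Memorial Volume, Birkhäuser, 1995.
- [MU] W. Merry, I. Uljarević, *Maximum principles in symplectic homology*, Israel J. Math. 229 (2019).
- [O] A. Oancea, *The Künneth formula in Floer homology for manifolds with restricted contact type boundary*, Math. Ann. 334 (2006).
- [R] A. Ritter, *Topological quantum field theory structure on symplectic cohomology*, J. Topol. 6 (2013).
- [SUV] Y. Sun, I. Uljarević, U. Varolgunes, *Contact big fiber theorems*, arXiv:2503.04277.
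- [U1] I. Uljarević, *Selective symplectic homology with applications to contact non-squeezing*, Compos. Math. 159 (2023).
- [UZ1] I. Uljarević, J. Zhang, *Hamiltonian perturbations in contact Floer homology*, J. Fixed Point Theory Appl. 24 (2022).
- [UZ2] I. Uljarević, J. Zhang, *Contact quasi-states and their applications*, arXiv:2503.18750.
- [V] C. Viterbo, *Functors and computations in Floer homology with applications, I*, Geom. Funct. Anal. 9 (1999).
- [Z] J. Zhang, *Contact rigidity and Poisson bracket invariants*, arXiv:2611.29126.
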